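\documentclass[aps,prd,12pt,preprint,tightenlines,amsfonts,amssymb,amsmath,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Interacting model of big-crunch/big-bang transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonperturbatively the evolution of a self-interacting
quantum scalar field across the singularity of the two-dimensional
compactified Milne space. The potential is any polynomial bounded from
below, the coupling is arbitrary, and there is no cutoff. On each side
of the singularity the space of states is mapped unitarily onto that of
a free massless field, and smooth states correspond exactly to Schwartz
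vectors. It follows that the known free-field matching rules extend to
the interacting theory, and that smooth states emerge with finite energy
and a finite total number of particles. We also classify the regular
transitions, linear or not, that conserve energy and momentum along
light rays. The local ones depend on three real parameters and two signs.
\end{abstract}
\maketitle

\section{Introduction}

The observed universe was once extremely hot and dense, and general
relativity traces this state back to a singularity. Cyclic cosmologies
regard the singularity as a passage from contraction to expansion
\cite{KOSST,ST}. An elementary example is the compactified Milne space,
in which a circle shrinks to a point and grows again. It can serve as a
model only if quantum matter can be carried through its vertex.

Ma\l kiewicz and Piechocki studied this question for one free test
particle in two dimensions \cite{MP1,MP2}. They quantized four kinds of
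passage, and noted that others exist because the equations of motion say
nothing at the vertex. Free fields have been matched across the vertex by
means of the covering Minkowski space \cite{Nek,TT}, and by a subtraction
in the Hamiltonian \cite{CE}. Near the vertex their modes behave as
massless waves on a cylinder \cite{TT,BCKR}. Free quantum fields and
classical semilinear waves at related singularities were treated
rigorously in \cite{Bach}.

Much less is known about interacting quantum particles. Tolley and Turok
\cite{TT} found that their matching rule gives finite particle production
at tree level and at fixed external momentum. Pesando \cite{Pes} argued
that perturbation theory breaks down at certain cosmological
singularities, and supported the existence of a nonperturbative evolution
by a minisuperspace approximation. Polynomial interactions in two
dimensions have been constructed on regular time-dependent backgrounds
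\cite{Dim,Sch}, and simulated there on a lattice \cite{Budd}. The Milne
vertex lies at infinite conformal time, outside the range of these
constructions. We know of no earlier nonperturbative construction of an
interacting quantum field that reaches it.

Here we give one, for every polynomial potential bounded from below. It
describes any number of interacting particles, together with their
creation and annihilation. The central result, Theorem 1, is that
\emph{every} state becomes free and massless at the vertex, with no loss
of probability and no loss of smoothness. Theorem 2 then describes all
unitary transitions, and shows that the regular ones produce a finite
total number of particles. Theorem 3 classifies those regular transitions
that conserve the energy-momentum tensor.

Section II fixes the geometry, and Section III describes the classical
field. The quantum theory is constructed in Section IV. In Section V we
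show that it extends the rules of \cite{TT} and \cite{CE} to arbitrary
coupling. Section VI contains the conclusions. The estimates are derived
in two appendices.

\section{The compactified Milne space}

\subsection{Geometry}

The spacetime has the line element
\begin{equation}
 ds^2=-dt^2+t^2d\theta^2,\qquad t\neq0,\quad \theta\in\dR/2\pi r\dZ ,
\end{equation}
where $r>0$. It consists of a lower cone, $t<0$, and an upper cone,
$t>0$. We choose a time scale $t_*>0$ and put
\begin{equation}\label{conf}
 \sigma=\theta/r,\qquad |t|=t_*e^{r\eta},\qquad
 ds^2=r^2t^2(-d\eta^2+d\sigma^2).
\end{equation}
Each cone is thus conformal to a flat cylinder of circumference $2\pi$,
with the vertex at $\eta=-\infty$. We write $b=2r$, so that
$t^2=t_*^2e^{b\eta}$.

\subsection{Symmetry}

The future-directed conformal time is $\eta$ on the upper cone and
$-\eta$ on the lower one. Together with $\sigma$, these times identify
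the two cylinders. The geometry does not single out this identification,
since light rays wind infinitely often before they reach the vertex. We
may change it by any isometry of the cylinder that preserves the time
orientation. These isometries are generated by time translations,
rotations and the reflection $\sigma\to-\sigma$.

\section{Classical dynamics of a field}

Let $P$ be a real polynomial of degree $2n\geq2$ with positive leading
coefficient. It includes the mass term. A minimally coupled real field
with potential $P$ has, in either cone, the action
\begin{equation}
 \mathcal A=\int d\eta\,d\sigma\,
 \Big(\tfrac12\phi_\eta^2-\tfrac12\phi_\sigma^2-r^2t^2P(\phi)\Big).
\end{equation}
On the upper cone the Hamiltonian and its rate of change are
\begin{equation}\label{cl}
 H=\int d\sigma\,\Big(\tfrac12\pi^2+\tfrac12\phi_\sigma^2+r^2t^2P(\phi)\Big),
 \qquad \frac{dH}{d\eta}=b\,r^2t^2\int d\sigma\,P(\phi).
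\end{equation}
For $P\geq0$ the conformal energy therefore decreases towards the vertex.

If the potential is dropped, the spatial mean of $\phi$ is linear in
$\eta$ and the other modes oscillate. The components
\begin{equation}\label{T}
 T_\pm=\tfrac14(\pi\mp\phi_\sigma)^2
\end{equation}
of the energy-momentum tensor are then constant along light rays. On such
a solution the omitted term is of order $t^2|\eta|^{2n}$, which is
integrable at $\eta=-\infty$. This suggests that a solution should be
labelled by the free massless solution that it approaches.

In the quantum theory this argument is not sufficient. At each $t\neq0$
the potential is an unbounded operator that is not controlled by the free
energy, and the zero mode spreads without limit as $t\to0$. A part of the
wave function might escape to large fields before the interaction dies
out. We shall exclude this by using the sign in (\ref{cl}).

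\section{Quantization}

\subsection{Hilbert space and Hamiltonian}

We separate the zero mode of the field:
\begin{equation}
 \phi(\sigma)=\frac{q}{\sqrt{2\pi}}+\xi(\sigma),\qquad
 \xi(\sigma)=\sum_{k\neq0}
 \frac{a_ke^{ik\sigma}+a_k^\dagger e^{-ik\sigma}}{\sqrt{4\pi|k|}} .
\end{equation}
The Hilbert space is $\Hs=L^2(\dR,dq)\otimes\mathcal F$, where
$\mathcal F$ is the Fock space of the $a_k$. We realize $\mathcal F$ as
the $L^2$ space of the Gaussian measure of $\xi$, so that functions of
the field act by multiplication. With $p=-i\partial_q$, let
\begin{gather}
 N=\sum_k a_k^\dagger a_k,\qquad H_F=\sum_k|k|a_k^\dagger a_k,\qquad
 H_0=\tfrac12p^2+H_F,\\
 A=1+\tfrac12(p^2+q^2)+H_F,\qquad B=1+\tfrac12(p^2+q^2)+N .
\end{gather}
The operators $A$ and $B$ commute, and $B\leq A$. We call
$\D=\bigcap_sD(A^s)$ the space of \emph{Schwartz vectors}, and put
$\D_B=\bigcap_sD(B^s)$. Both carry their natural Fr\'echet topologies.

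Let $V_j=\int d\sigma :\!\phi(\sigma)^j\!:$, where only $\xi$ is Wick
ordered. Covariant renormalization subtracts the singularity
$-(2\pi)^{-1}\log(\mu d)$, where $d$ is proper distance and $\mu$ is a
fixed mass. It differs from our ordering by replacing $P$ with
$\exp\big((4\pi)^{-1}\log(\mu r|t|)\,\partial_\phi^2\big)P$. Hence, up to
the Casimir constant,
\begin{equation}\label{ham}
 H(\eta)=H_0+V(\eta),\qquad
 V(\eta)=e^{b\eta}\sum_{j=0}^{2n}c_j(\eta)V_j ,
\end{equation}
where the $c_j$ are real polynomials and $c_{2n}=\lambda>0$ is constant.
Only these properties of the $c_j$ will be used.

We write $\la x\ra=(1+x^2)^{1/2}$, and denote derivatives in $\eta$ by
primes and superscripts $(j)$. The symbol $O_*(e^{a\eta})$ stands for a
bound $Ce^{a\eta}\la\eta\ra^D$ on each half-line $\eta\leq\eta_1$, with
some $C$ and $D$.

A Wick monomial of degree $i$ with square-summable kernel becomes bounded
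when multiplied by $(1+N)^{-i/2}$ \cite{GJ}, and it shifts $N$ by a fixed
integer. Moreover, the free evolution sends $q$ to $q+\eta p$. Thus, for
integers $s\geq0$ and $j\leq2n$,
\begin{equation}\label{num}
 \|B^sV_jB^{-s-n}\|\leq C,\qquad
 \|B^se^{-i\eta H_0}B^{-s}\|+\|A^se^{-i\eta H_0}A^{-s}\|
 \leq C\la\eta\ra^{2s}.
\end{equation}
In particular $e^{-i\eta H_0}$ is a strongly continuous group on $\D_B$
and on $\D$.

The following pointwise version of Nelson's stability bound \cite{Nel} is
derived in Appendix A.

\begin{lemma}
There is a function $Z\geq1$ of $\xi$ alone such that $W=V_{2n}+Z$
satisfies, almost everywhere,
\[
 1+q^{2n}\leq CW,\qquad |V_j|\leq CW^{j/2n}\quad(0\leq j\leq2n).
\]
For each $\epsilon>0$ one has $Z\leq\epsilon N+C_\epsilon$ in the sense
of quadratic forms.
\end{lemma}

Put $K=1+H_0$ and $G=e^{b\eta}W$. Let $\Q=D(K^{1/2})\cap D(W^{1/2})$, and
let $\Q^*\supset\Hs$ be its dual. We use the $\eta$-dependent norm
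$\|v\|_+^2=\la v,(K+G)v\ra$ on $\Q$, and the dual norm $\|\cdot\|_-$ on
$\Q^*$. By Lemma 1, $H(\eta)$ is a smooth family of bounded maps
$\Q\to\Q^*$. By (\ref{forms}) below it is a closed semibounded form, and
so defines a self-adjoint operator. Its spectrum is discrete, since $\Q$
embeds continuously in $D(A^{1/2})$. Also $\D_B\cap D(H_0)$ embeds
continuously in $\Q$, by (\ref{num}) and the bound on $Z$.

\subsection{Evolution in one cone}

A \emph{smooth solution} is a map $\psi\in C^\infty(\dR;\Q)$ such that
\begin{equation}\label{schr}
 i\psi'=H(\eta)\psi .
\end{equation}
Its values are called \emph{smooth states}. Scalar products of solutions
of class $C^1(\Q)$ do not depend on $\eta$.

\begin{theorem}
There is a unique family of unitary operators $\Omega(\eta)$ on $\Hs$
with the following property. For each $\chi\in\D$, the function
$\psi(\eta)=\Omega(\eta)\chi$ is a smooth solution, and
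\begin{equation}\label{asym}
 \|\psi(\eta)-e^{-i\eta H_0}\chi\|=O_*(e^{b\eta}).
\end{equation}
Every smooth solution arises in this way from exactly one $\chi\in\D$.
On all of $\Hs$, $e^{i\eta H_0}\Omega(\eta)\to1$ strongly as
$\eta\to-\infty$.
\end{theorem}

The proof occupies subsections C and D. It rests on two lemmas, proved in
Appendix B, about the equation
\begin{equation}\label{inh}
 iw'=Hw+f,\qquad w\in C^\infty(\dR;\Q),\quad f\in C^\infty(\dR;\Q^*).
\end{equation}

\begin{lemma}
Fix $\eta_1\in\dR$ and $k\geq1$. Put $[w]_k=\sum_{j<k}\|w^{(j)}\|_+$ and
$F=\sum_{j\leq k}\|f^{(j)}\|_-$. There is a constant $C$ such that every
solution of (\ref{inh}) satisfies, for $\eta\leq\eta_1$,
\begin{equation}\label{back}
 [w]_k(\eta)\leq C\Big([w]_{k+1}(\eta_1)+F(\eta)
 +\int_\eta^{\eta_1}F(s)\,ds\Big).
\end{equation}
If $w$ vanishes for all sufficiently negative $\eta$, then also
\begin{equation}\label{forw}
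 [w]_k(\eta)\leq CF(\eta)+C\int_{-\infty}^\eta e^{C(\eta-s)}F(s)\,ds .
\end{equation}
\end{lemma}

There is no exponential factor in (\ref{back}). This expresses the sign
in (\ref{cl}), for all time derivatives at once.

\begin{lemma}
(i) If $f$ vanishes for $\eta\leq s$, then (\ref{inh}) has a unique
solution that vanishes there. The same holds for $\eta\geq s$.
(ii) A solution of (\ref{schr}) of class $C^\infty(\Q)$ on an open
interval extends to a smooth solution.
(iii) At each $\eta$ the smooth states are dense in $\Hs$.
\end{lemma}

\subsection{Evolution out of the singularity}

Let $\chi\in\D$. The terms of the Dyson series are
\begin{equation}
 \psi_0(\eta)=e^{-i\eta H_0}\chi,\qquad
 \psi_j(\eta)=-i\int_0^\infty e^{-isH_0}\,V(\eta-s)\,\psi_{j-1}(\eta-s)\,ds .
\end{equation}
By (\ref{num}) and induction, $\psi_j\in C^\infty(\dR;\D_B)$, and every
seminorm of every derivative of $\psi_j$ is $O_*(e^{jb\eta})$. For
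$j\geq1$, Duhamel's formula gives $\psi_j\in D(H_0)$ and
$H_0\psi_j=i\psi_j'-V\psi_{j-1}$. Hence all $\psi_j$ belong to
$C^\infty(\dR;\Q)$. The function $\psi=\psi_0+\dots+\psi_M+w$ solves
(\ref{schr}) precisely when $iw'=Hw+V\psi_M$.

Fix $\eta_1$ and $k\geq2$, and take $M$ so large that $(M+1)b$ exceeds
the constant in (\ref{forw}). Let $\vartheta$ be a smooth step function,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $w_s$ be
the solution given by Lemma 3(i) for $f=\vartheta(\eta-s)V\psi_M$. We
apply (\ref{forw}) to differences of the $w_s$. It shows that, as
$s\to-\infty$, they converge in $C^{k-1}(\Q)$ on compact subsets of
$(-\infty,\eta_1]$. Since $(\|w_s\|^2)'=2\,\mathrm{Im}\la w_s,f\ra$, the
limit obeys $\|w(\eta)\|\leq\int_{-\infty}^\eta\|V\psi_M\|$. We obtain a
solution on $(-\infty,\eta_1]$ with
\begin{equation}\label{dyson}
 \|\psi-\psi_0-\dots-\psi_M\|=O_*(e^{(M+1)b\eta}).
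\end{equation}

In particular (\ref{asym}) holds. Two solutions satisfying (\ref{asym})
coincide, because the norm of their difference is constant and tends to
zero. So $\psi$ does not depend on $\eta_1$, $k$ or $M$, and it is a
smooth solution. Its norm is $\|\chi\|$. We conclude that
$\chi\mapsto\psi(\eta)$ extends to an isometry $\Omega(\eta)$, and that
$e^{i\eta H_0}\Omega(\eta)\to1$ strongly. Equation (\ref{dyson}) is an
expansion at the vertex to all orders in $t^2$, valid at any coupling.

\subsection{Evolution into the singularity}

Now let $\psi$ be any smooth solution. We show that it comes from a
Schwartz vector.

\emph{Bounds on the zero mode.} By (\ref{back}) with $f=0$, each
$\|\psi^{(j)}\|_+$ is bounded on every half-line $\eta\leq\eta_1$. We
claim that, on every such half-line and for all $j$ and $m$,
\begin{equation}\label{mom}
 \|\la q\ra^m\psi^{(j)}(\eta)\|\leq C\la\eta\ra^m .
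\end{equation}
Assume this for $m-1$. Put $y=\la q\ra^m(1+\epsilon\la q\ra)^{-m}$ with
$0<\epsilon\leq1$. Then $|y_q|+|y_{qq}|\leq C\la q\ra^{m-1}$, uniformly
in $\epsilon$. Let $g(\eta)=\vartheta(\eta_1-1-\eta)$. The function
$w=gy\psi$ vanishes near $\eta_1$ and solves (\ref{inh}) with
\[
 f=g\,\big(ip\,y_q-\tfrac12y_{qq}\big)\psi+ig'y\psi .
\]
The operators $1$ and $p$ are bounded from $\Hs$ to $\Q^*$ uniformly in
$\eta$, and so is $\la q\ra$ on the support of $g'$. Hence
$F\leq C\la\eta\ra^{m-1}$, and (\ref{back}) gives
$[w]_k\leq C\la\eta\ra^m$. Letting $\epsilon\to0$ proves (\ref{mom}),
since $\eta_1$ is arbitrary.

\emph{Existence of the limit.} Put $u(\eta)=e^{i\eta H_0}\psi(\eta)$. For
$\zeta\in\D$ and $\zeta_\eta=e^{-i\eta H_0}\zeta$ we have
$\la\zeta,u\ra'=-i\la V\zeta_\eta,\psi\ra$. By (\ref{num}),
\[
 \|A^{-n}(u(\eta)-u(s))\|=O_*(e^{b\eta})\qquad(s\leq\eta).
\]
On the other hand $\|qu\|=\|(q-\eta p)\psi\|$ and
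$\|K^{1/2}u\|=\|K^{1/2}\psi\|$, so that $\|A^{1/2}u\|\leq C\la\eta\ra$.
We apply the inequality
\[
 \|v\|\leq\|A^{-n}v\|^{1/(2n+1)}\,\|A^{1/2}v\|^{2n/(2n+1)}
\]
to $v=u(\eta)-u(s)$ with $\eta-1\leq s\leq\eta$, and sum over unit steps.
It follows that $u$ has a limit $\chi$ in norm, and that
\begin{equation}\label{rate}
 \|u(\eta)-\chi\|\leq Ce^{\delta\eta}\quad(\eta\leq0),\qquad
 \delta=b/(2n+2).
\end{equation}

\emph{Energy moments of the limit.} Differentiating (\ref{schr}) and
using (\ref{num}), we find
\[
 \la\zeta_\eta,i\psi^{(j+1)}\ra=\la H_0\zeta_\eta,\psi^{(j)}\ra+O_*(e^{b\eta}).
\]
By induction, $\la\zeta_\eta,i^k\psi^{(k)}\ra\to\la H_0^k\zeta,\chi\ra$.
Since $\|\psi^{(k)}\|$ is bounded,
$|\la H_0^k\zeta,\chi\ra|\leq C_k\|\zeta\|$. The space $\D$ is a core for
$H_0^k$, so $\chi\in D(H_0^k)$ for every $k$.

\emph{Position moments of the limit.} Let $h$ be smooth and compactly
supported, with $0\leq h\leq1$ and $h=1$ on $[-1,1]$. For $x\geq2$ put
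$h_x=h(p/\sqrt x)$, and write
\[
 \chi=(1-h_x)\chi+h_x(\chi-u(\eta))+h_xe^{i\eta H_0}\psi(\eta).
\]
The first term has norm at most $C_mx^{-m/2}$ for every $m$, by the
energy moments. In the momentum representation $q=i\partial_p$, and the
Leibniz rule gives
$\|q^mh_xe^{i\eta H_0}\la q\ra^{-m}\|\leq C(\sqrt x\,\la\eta\ra)^m$.
With (\ref{mom}) and (\ref{rate}) this yields
\[
 \|1_{\{|q|>x\}}\chi\|\leq
 C\big(x^{-m/2}+e^{\delta\eta}+x^{-m/2}\la\eta\ra^{2m}\big).
\]
The choice $\eta=-(m/\delta)\log x$ shows that the left side decays
faster than every power of $x$.

Thus $\chi$ lies in the domain of every power of $q$, $p$ and $H_F$,
which means that $\chi\in\D$. The solutions $\psi$ and $\Omega\chi$ have
the same asymptotics, so they are equal. The range of the isometry
$\Omega(\eta)$ therefore contains all smooth states, and by Lemma 3(iii)
it is all of $\Hs$. This proves Theorem 1.

\subsection{Transition across the singularity}

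On the lower cone the Schr\"odinger equation reads $-i\psi'=H\psi$. It is
mapped to (\ref{schr}) by the complex conjugation $\mathcal C$ of wave
functions, which preserves $\Q$ and $\D$. We put
\begin{equation}
 \Omega_t=\Omega(\eta(t))\quad(t>0),\qquad
 \Omega_t=\mathcal C\,\Omega(\eta(t))\,\mathcal C\quad(t<0).
\end{equation}
Within one cone the propagator is $U(t,t')=\Omega_t\Omega_{t'}^*$. It is
the usual propagator for Hamiltonians with constant form domain
\cite{Kis,Dim}, because any solution in $C(\Q)\cap C^1(\Q^*)$ has
constant scalar products with the smooth ones.

By a \emph{transition} we mean an extension of $U(t,t')$ to $t'<0<t$ by
unitary operators that respects the composition law. We call a unitary
$S$ \emph{regular} if $S\D=\D$.

\begin{theorem}
For every potential $P$, the transitions correspond one-to-one to the
unitary operators $S$ on $\Hs$, by
\begin{equation}\label{trans}
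 U_S(t,t')=\Omega_t\,S\,\Omega_{t'}^*,\qquad t'<0<t .
\end{equation}
The operator $U_S(t,t')$ maps the smooth states onto the smooth states if
and only if $S$ is regular. In that case a smooth incoming state has, at
every $t>0$, finite mean energy, finite energy variance and a finite mean
total number of particles.
\end{theorem}

Particles are counted here by the instantaneous oscillators of
frequencies $\omega_k=(k^2+m^2r^2t^2)^{1/2}$, $k\in\dZ$, for any chosen
mass $m>0$.

\emph{Proof.} Given a transition, the composition law shows that
$S=\Omega_t^*U(t,t')\Omega_{t'}$ is independent of $t$ and $t'$. The
converse is immediate. The statement about smoothness follows from
Theorem 1. A smooth state has $\psi\in\Q$ and $H\psi=i\psi'\in\Q$, so the
mean and the variance of its energy are finite. Finally, let $N_k$ be the
occupation numbers of the oscillators. The form $\sum_k\omega_kN_k$
differs from $H_0+\frac12m^2r^2t^2V_2$ by a finite constant. By Lemma 1
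it is finite on $\Q$, and $\omega_k\geq mr|t|>0$. \hfill$\Box$

The smooth states include the interacting vacuum prepared in the usual
way. Suppose that the scale factor is changed smoothly at early times,
staying positive, so that it is initially constant. Any eigenvector of
the initial Hamiltonian, in particular the ground state, gives a solution
of class $C^\infty(\Q)$ during the static era. Lemma 3 holds for the
changed background too (see the end of Appendix B). The state is
therefore smooth in the Milne era, and Theorem 2 applies to it.

\subsection{Specification based on conservation and locality}

The operator $S$ acts on free massless data, whatever the mass and the
coupling may be. So one can classify transitions for all potentials at
once.

Let $L_j^\pm$ be the Fourier modes of the Wick-ordered components
(\ref{T}). They preserve $\D$ and form two commuting Virasoro algebras of
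central charge $1$. On the Fock vacuum $|0\ra$ one has $L_0^\pm=p^2/4$.
Let $\Theta$ be the unitary that implements $\phi\to-\phi$ and fixes
$|0\ra$. We consider two conditions on a regular $S$, both understood on
$\D$.

\begin{itemize}
\item[(C)] \emph{Conservation along light rays:} $S$ commutes with all
$L_j^\pm$.
\item[(L)] \emph{Locality:} $S^*\phi(f)S$ commutes with $\phi(h)$ and
$\pi(h)$ for all real smooth $f$ and $h$ with disjoint supports.
\end{itemize}

Condition (C) is the defining relation of a topological defect. Such
defects were studied for the compact boson in \cite{FGRS}, and we use the
same representation theory. Classical junction conditions have been
classified under a locality assumption in \cite{LLV}.

\begin{theorem}
A regular $S$ satisfies (C) if and only if $S=a(p)+d(p)\Theta$ for some
bounded functions $a$ and $d$. It satisfies (C) and (L) if and only if,
up to a phase, $S=e^{icp}$ or $S=e^{icp}\Theta$ with $c\in\dR$.
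\end{theorem}

\emph{Proof.} Both ``if'' statements are immediate. For the converse we
use the fact that a Fock module with central charge $1$ and lowest weight
$p^2/4$ is an irreducible Virasoro module when $p\notin\dZ$ \cite{KR}.
This holds for almost every $p$. Hence products of the operators
$L^\pm_{-j}$, $j>0$, applied to the Schwartz vectors of
$\Hs_0=L^2(\dR)\otimes|0\ra$, span a dense subspace of $\Hs$. It follows
that a vector of $\D$ is annihilated by all $L_j^\pm$ with $j>0$ exactly
when it lies in $\Hs_0$.

By (C), $S$ and $S^*$ preserve $\Hs_0$ and commute there with $p^2$. The
commutant of $p^2$ on $L^2(\dR)$ consists of the operators
$a(p)+d(p)\Theta$. Such an operator, taken on all of $\Hs$, commutes with
the $L_j^\pm$. By the density just noted, it equals $S$.

On the even and odd subspaces of $\mathcal F$, $S$ acts on $L^2(\dR)$ as
the sum and the difference of $a$ and $d$ times parity. So $a$ and $d$
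are multipliers of the Schwartz space, and the computations below are
valid on $\D$. With $\check a(p)=a(-p)$, unitarity gives
\[
 |a|^2+|\check d|^2=1,\qquad \bar a d+\overline{\check d}\,\check a=0 .
\]

Now assume (L), and take $f\neq0$ with zero mean and small support. Then
$\phi(f)$ commutes with $p$ and anticommutes with $\Theta$, so that
\[
 S^*\phi(f)S=\phi(f)\,\big(2|a|^2-1+2\bar a d\,\Theta\big).
\]
Take $h\neq0$ with zero mean and with support disjoint from that of $f$.
The commutator with $\pi(h)$ is $-4\phi(f)\pi(h)\,\bar a d\,\Theta$.
Neither $\phi(f)$ nor $\pi(h)$ has a kernel, so $\bar a d=0$. Next take
$h$ with nonzero mean. Commutation with $\phi(h)$ gives $[q,|a|^2]=0$, so
$|a|$ is constant. Thus $a=0$ or $d=0$.

Multiplication of $S$ by $\Theta$ preserves (L), so we may assume that
$S=a(p)$ with $|a|=1$. Then $S^*qS=q+i\bar a\,\partial_pa$. For $f$ and
$h$ of nonzero mean, (L) says that $\bar a\,\partial_pa$ commutes with
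$q$. It is therefore constant, and $a$ is $e^{icp}$ times a phase.
\hfill$\Box$

Conditions (C) and (L) refer to one identification of the two cylinders.
Let $J=\sum_kka_k^\dagger a_k$, and let $I$ implement $\sigma\to-\sigma$.
If we allow all the identifications of Section II\,B, the complete list
becomes, up to a phase,
\begin{equation}\label{list}
 S=e^{-i\tau H_0}\,e^{i\alpha J}\,I^{\epsilon_1}\,e^{icp}\,\Theta^{\epsilon_2},
 \qquad \tau,\alpha,c\in\dR,\quad \epsilon_1,\epsilon_2\in\{0,1\}.
\end{equation}
If $P$ is even and $S$ is required to respect the symmetry $\Theta$, then
$c=0$. The rotation and the reflection are the counterparts of the
freedoms in the first two models of \cite{MP1}. An unrestricted $S$
corresponds to their third model, and $S=1$ to their fourth.

\section{Relation to the free-field matching rules}

Theorem 1 applies in particular to the free potential
$\frac12m^2\phi^2$. We mark the corresponding operators with a
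superscript $m$. Any unitary matching rule for the free field is then
$U_S^m$ for a unique $S$.

To add an interaction to such a rule, one can switch it off for
$|t|<\epsilon$, cross the vertex with the free rule, and let
$\epsilon\to0$. This limit always exists and is unitary:
\begin{equation}\label{lim}
 \mathop{\mathrm{s\text{-}lim}}_{\epsilon\to0}\;
 U(t,\epsilon)\,U^m_S(\epsilon,-\epsilon)\,U(-\epsilon,t')=U_S(t,t').
\end{equation}
Indeed, the product on the left equals
\[
 \Omega_t\,\big(\Omega_\epsilon^*\Omega^m_\epsilon\big)\,S\,
 \big((\Omega^m_{-\epsilon})^*\Omega_{-\epsilon}\big)\,\Omega_{t'}^* .
\]
Both brackets tend strongly to $1$ by Theorem 1, because strong
convergence of unitaries to a unitary implies that of their adjoints.

The minimal subtraction rule of Craps and Evnin \cite{CE} continues the
massless modes as functions of the future-directed conformal time. It is
$S=1$, with $t_*$ playing the role of their free scale. A change of that
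scale is the factor $e^{-i\tau H_0}$ in (\ref{list}). Theorem 3 shows
that, apart from the symmetry operations in (\ref{list}), no other
regular rule is both conservative and local, even among nonlinear rules.

The rule of Tolley and Turok \cite{TT} continues the Hankel modes
$e^{\pi\nu/2}H^{(2)}_{i\nu}(mt)$, $\nu=|k|/r$, through the lower half of
the complex $t$ plane. Such a mode takes at $-t$ minus the complex
conjugate of its value at $t$. In terms of Bessel functions, passing from
$t>0$ to $t<0$, this reads
\[
 J_{\mp i\nu}(mt)\to-J_{\pm i\nu}(m|t|)\quad(k\neq0),\qquad
 J_0\to-J_0,\qquad Y_0\to Y_0 .
\]
For a free field, the action of $S$ on $q$, $p$ and $a_k$ is read off
from the behaviour of the modes at $t=0$. Choose $t_*=2e^{-\gamma}/m$,
where $\gamma$ is Euler's constant. Then
$J_{\mp i\nu}\simeq e^{\pm i\gamma\nu}e^{\mp i|k|\eta}/\Gamma(1\mp i\nu)$
and $Y_0\simeq2r\eta/\pi$. It follows that
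\begin{equation}
 S_{TT}=\Theta\,\exp\Big(i\sum_{k\neq0}\beta_k\,a_k^\dagger a_k\Big),\qquad
 \beta_k=2\gamma\nu+2\arg\Gamma(1+i\nu).
\end{equation}
This operator commutes with $A$, so it is regular. Its phases are not
linear in $|k|$, which is the difference between the two rules noticed in
\cite{CE}.

We conclude from (\ref{lim}) and Theorem 2 that, in two dimensions, both
rules extend to a unitary evolution of the interacting field at any
coupling. For smooth incoming states, the number of outgoing particles is
finite after summation over all momenta.

\section{Conclusions}

The passage of a quantum particle through the Milne singularity,
established in \cite{MP1} for one free test particle, survives particle
creation and polynomial self-interaction of any strength. The interacting
states are in unitary correspondence with free massless data at the
vertex. This correspondence preserves smoothness in both directions, and
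regular transitions produce finitely many particles on average.

The equation of motion still does not select a transition. The freedom is
exactly one unitary operator on a space that does not depend on the
interaction. Conservation along light rays and locality, which are
additional postulates, reduce it to the list (\ref{list}).

The results have three limitations. They are two-dimensional, whereas the
tree-level calculation of \cite{TT} includes transverse directions. They
relate finite times on the two sides, and we have not constructed
asymptotic particle states at $t=\pm\infty$. Finally, the metric is
fixed, so the gravitational backreaction discussed in \cite{HP,BCKR} is
not addressed.

\appendix

\section{Bounds on the interaction}

We prove Lemma 1 by Nelson's cutoff argument \cite{Nel}, letting the
cutoff depend on the field configuration. Two standard facts about
Gaussian measures are needed. A polynomial $X$ of degree $i$ satisfies
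$\|X\|_s\leq(s-1)^{i/2}\|X\|_2$ for $s\geq2$ \cite{Sim}. Gross's
logarithmic Sobolev inequality \cite{Gross} implies, for a real function
$Z$, the form bound
\begin{equation}\label{gross}
 Z\leq\epsilon N+\tfrac\epsilon2\log\mathbb E\,e^{2Z/\epsilon}.
\end{equation}

Let $\xi_\kappa$ contain the modes with $|k|\leq\kappa$. Put
$Y_i=\int:\!\xi^i\!:$ and $Y_{i,\kappa}=\int:\!\xi_\kappa^i\!:$. The
covariances $\Delta$ of $\xi$ and $\Delta_\kappa$ of $\xi_\kappa$ have
Fourier coefficients $(4\pi|k|)^{-1}$. By the Hausdorff--Young
inequality they are bounded in each $L^s$, $s<\infty$, uniformly in
$\kappa$. Also $\|\Delta-\Delta_\kappa\|_2\leq C\kappa^{-1/2}$. Therefore
\[
 \|Y_i-Y_{i,\kappa}\|_2^2=2\pi\,i!\int(\Delta^i-\Delta_\kappa^i)\,d\sigma
 \leq C\kappa^{-1/2}.
\]
For $i\leq2n$, Chebyshev's inequality bounds the probability that
$|Y_i-Y_{i,\kappa}|>1$ by $(Cs^n\kappa^{-1/4})^s$. Taking $s$
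proportional to $\kappa^{1/4n}$ gives the bound
$C\exp(-c\kappa^{1/4n})$.

From now on let $\kappa=\kappa(\xi)$ be the least integer $\geq2$ for
which $|Y_i-Y_{i,\kappa}|\leq1$ for all $i\leq2n$. Then
\begin{equation}\label{tail}
 \mathrm{Prob}(\kappa>x)\leq C\exp(-cx^{1/4n}).
\end{equation}
Put
\[
 \phi_\kappa=\frac q{\sqrt{2\pi}}+\xi_\kappa,\qquad
 X=\int\phi_\kappa^{2n}\,d\sigma,\qquad
 y=1+\Delta_\kappa(0)\leq C\log\kappa .
\]
Jensen's inequality gives $q^{2n}\leq CX$.

For $j\leq1$ we have $V_j=\int\phi_\kappa^j$. For $j\geq2$, the binomial
formula and the choice of $\kappa$ show that $V_j$ differs from
$\int:\!\phi_\kappa^j\!:$ by at most $C(1+|q|)^{j-2}$. Expanding the Wick
power and using H\"older's inequality, we obtain
\[
 \Big|V_j-\int\phi_\kappa^j\,d\sigma\Big|\leq Cy\,(X+y^n)^{(j-2)/2n}.
\]
Hence $|V_j|\leq C(X+y^n)^{j/2n}$. By Young's inequality, also
$V_{2n}\geq\frac12X-C_1y^n$ with some $C_1>0$.

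The choice $Z=(C_1+1)y^n$ gives $W\geq\frac12X+y^n$, which proves the
pointwise bounds. Since $Z\leq C(\log\kappa)^n$, (\ref{tail}) shows that
$Z$ has all exponential moments. The form bound now follows from
(\ref{gross}).

\section{Energy estimates}

\subsection{Proof of Lemma 2}

We work on $\eta\leq\eta_1$, and constants may depend on $\eta_1$. By
(\ref{ham}), Lemma 1 and Young's inequality, for each $j\geq0$,
\[
 |V^{(j)}-\lambda b^jG|\leq\tfrac12\lambda b^jG
 +Ce^{b\eta}\big(Z+\la\eta\ra^D\big).
\]
We insert $Z\leq\epsilon H_0+C_\epsilon$, with $\epsilon$ small, and add
a sufficiently large constant to $H$. This constant multiplies $w$ and
$f$ by a phase and does not affect the lemma. With
$\Lambda=G+e^{b\eta/2}K$ we obtain the form inequalities
\begin{equation}\label{forms}
\begin{gathered}
 c(K+G)\leq H\leq C(K+G),\qquad H'\geq c\Lambda-Ce^{b\eta/2}H,\\
 \pm H^{(j)}\leq C_j\Lambda\quad(j\geq1),\qquad \Lambda\leq CH,
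\end{gathered}
\end{equation}
with $c>0$.

Let $R=H^{-1}:\Q^*\to\Q$. We may use the equivalent norms
$\|v\|_+^2=\la v,Hv\ra$ and $\|u\|_-^2=\la u,Ru\ra$. We also write
$\|v\|_\Lambda^2=\la v,\Lambda v\ra$. For $j\geq1$, $R^{(j)}$ is a linear
combination of products $RH^{(j_1)}R\cdots H^{(j_s)}R$ with all
$j_i\geq1$. By (\ref{forms}), each $RH^{(j_i)}$ is bounded in the norm
$\|\cdot\|_\Lambda$. Therefore
\begin{equation}\label{Rj}
 |\la u,R^{(j)}v\ra|\leq C\|Ru\|_\Lambda\|Rv\|_\Lambda
 \leq C'\|u\|_-\|v\|_- .
\end{equation}

We write (\ref{inh}) as $w+Rf=iRw'$ and differentiate $l$ times:
\begin{equation}\label{dl}
 w^{(l)}+(Rf)^{(l)}=i\sum_{j=0}^l\binom ljR^{(j)}w^{(l+1-j)} .
\end{equation}
For $1\leq l\leq k$ put $e_l=\|w^{(l)}\|_-^2$ and
$d_l=\|Rw^{(l)}\|_\Lambda^2$. Pair (\ref{dl}) with $w^{(l)}$, take the
imaginary part, and use $R'=-RH'R$. The result is
\begin{equation}\label{id}
\begin{split}
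 e_l'={}&(2l-1)\la Rw^{(l)},H'Rw^{(l)}\ra
 -2\sum_{j=2}^l\binom lj\mathrm{Re}\la w^{(l)},R^{(j)}w^{(l+1-j)}\ra\\
 &+2\,\mathrm{Im}\la w^{(l)},(Rf)^{(l)}\ra .
\end{split}
\end{equation}
The coefficient $2l-1$ is positive, and the orders $l+1-j$ in the sum lie
between $1$ and $l-1$. From (\ref{forms}), (\ref{Rj}) and Young's
inequality we get
\[
 e_l'\geq\tfrac c2\,d_l-C\sum_{1\leq j<l}d_j-Ce^{b\eta/2}e_l-CFe_l^{1/2}.
\]

Let $E=\sum_{l=1}^k\epsilon^le_l$. For small fixed $\epsilon>0$ the total
coefficient of each $d_j$ is positive. An upper bound on $E'$ follows
directly from (\ref{id}) and (\ref{Rj}). Together they read
\begin{equation}
 -Ce^{b\eta/2}E-CFE^{1/2}\leq E'\leq CE+CFE^{1/2}.
\end{equation}
Moreover, (\ref{dl}) with $l<k$ gives $[w]_k\leq C(E^{1/2}+F)$, and
clearly $E^{1/2}\leq C[w]_{k+1}$. Since $e^{b\eta/2}$ is integrable at
$-\infty$, Gronwall's lemma applied backwards yields (\ref{back}).
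Applied forwards, it yields (\ref{forw}).

\subsection{Proof of Lemma 3}

(i) Choose increasing finite-dimensional subspaces of $\Q$ with dense
union, and restrict the form $H$ and the functional $f$ to them. The
resulting ordinary differential equations have smooth solutions that
vanish on the prescribed half-line. The inequalities (\ref{forms})
persist under restriction, and the dual norms of $f^{(j)}$ do not
increase. So Lemma 2 holds with the same constants, and all derivatives
of these solutions are bounded in $\Q$ on compact intervals. A subsequence
converges weakly in the local Sobolev spaces of every order. Its limit
belongs to $C^\infty(\dR;\Q)$ and solves (\ref{inh}). Uniqueness follows
from conservation of the norm.

(ii) For compactly supported $f$, let $w_{\rm ret}$ and $w_{\rm adv}$ be
the two solutions from (i). Their difference is a smooth solution. Given
$\psi$ on an interval, let $g$ be a smooth step from $0$ to $1$ inside
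it, and take $f=ig'\psi$. On the interval, $w_{\rm ret}=g\psi$ and
$w_{\rm adv}=(g-1)\psi$. Hence their difference extends $\psi$.

(iii) Let $\zeta\in\D$, and let $g$ be a monotone smooth step from $0$ to
$1$ inside $(\eta_0-\epsilon,\eta_0)$. Take $f=ig'\zeta$. The smooth
solution $w_{\rm ret}-w_{\rm adv}$ equals $w_{\rm ret}$ at $\eta_0$. The
function $v=w_{\rm ret}-g\zeta$ satisfies $iv'=Hv+gH\zeta$, and
$\|H(\eta)\zeta\|$ is locally bounded by (\ref{num}). Thus
$\|w_{\rm ret}(\eta_0)-\zeta\|\leq C\epsilon$. Since $\D$ is dense, so
are the smooth states.

This proof uses Lemma 2 only on compact intervals. There,
(\ref{forms}) holds with $\Lambda=H$ for any Hamiltonian
$H_0+\sum_{j\leq2n}g_j(\eta)V_j$ with smooth real coefficients and
$g_{2n}>0$, after addition of a constant. Lemma 3 therefore holds for the
changed backgrounds of Section IV\,E as well.

\end{document}
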